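\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\flt}{fl}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textit{Step #1.}}

\begin{document}

\title[Metric projections and characteristic polynomials]{A short proof of the
projection identity for characteristic polynomials of hyperplane arrangements}
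\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Project a point $x\in\mathbb R^d$ onto every chamber of a finite affine hyperplane
arrangement. By a theorem of Lofano and Paolini and of Kabluchko, if $x$ is generic,
then the number of projections that land in the relative interior of a $k$-dimensional
face is the absolute value of the coefficient of $t^k$ in the characteristic
polynomial. We deduce this from Zaslavsky's count of the chambers by a short induction,
whose only geometric input is that being a nearest point is a local property. We also
recover Kabluchko's exceptional set and his inequality for non-generic points. The proof
is self-contained.
\end{abstract}

\subjclass[2010]{Primary: 52C35. Secondary: 52B11, 51F15}
\keywords{Hyperplane arrangement, metric projection, characteristic polynomial,
normal cone, Zaslavsky's formula}

\maketitle

\section{Introduction and statement of results}

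\subsection{Introduction}
Drton and Klivans~\cite[Conjecture~6]{DK} proposed a way of reading off the
characteristic polynomial of a reflection arrangement from a single generic point $x$.
In every chamber, find the point nearest to $x$ and record the dimension of the smallest
face containing it. They conjectured that the value $k$ is recorded exactly $a_k$ times,
where $\pm a_k$ is the coefficient of $t^k$, and they settled the types $A$, $B$ and
$D$. Klivans and Swartz~\cite{KS} then proved the statement, averaged over $x$, for all
linear arrangements.

The statement for individual points is now known for all affine arrangements. Lofano and
Paolini~\cite[Corollary~5.13]{LP} obtained it from discrete Morse theory on the Salvetti
complex. Kabluchko~\cite[Theorems~1.1 and~1.4]{Kab} found it independently, together
with an explicit exceptional set and an inequality valid for every $x$. He reduces the
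problem to a count of dual cones, for which he uses the Farkas lemma, both formulae of
Zaslavsky, and results of~\cite{KVZ} on the chambers met by a subspace. The simplest
earlier proofs that we know are two by Backman, Manecke and Sanyal~\cite{BMS}. The first
shows, by following faces through a cut, that certain sums of indicator functions are
valuations modulo null sets. Deletion and restriction then give the identity almost
everywhere for linear arrangements~\cite[Theorem~3.2, Corollary~3.6]{BMS}. The second
gives the full result~\cite[Lemma~3.7, Theorem~3.8, Remark~3.11]{BMS}. It takes place in
the algebra of indicator functions of cones, and it relies on the linear extensions of
the Euler map, of polarity and of Minkowski addition to this algebra.

In this note we show that it is enough to know the total number of chambers. Instead of
sorting the chambers by dimension, we ask how many of them have a \emph{given point} $p$
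as their nearest point. A hyperplane that misses $p$ can be deleted without changing the
answer. By induction, this leaves at most one point $p$ at which the answer is unknown,
and there it is forced by the total. The induction involves no faces, no general
position, no valuations and no duality. We fix the notation in Section~\ref{subsec:def}
and state the theorems in Section~\ref{subsec:result}.

\subsection{Definitions}\label{subsec:def}
We use only basic facts about convex and polyhedral sets; see~\cite{Sch,Zie}. The
\emph{metric projection} $\pi_D(x)$ of $x\in\R^d$ onto a non-empty closed convex set $D$
is the unique point of $D$ nearest to $x$. For $p\in D$,
\begin{equation}\label{eq:proj}
\pi_D(x)=p
\quad\Longleftrightarrow\quad
\langle x-p,y-p\rangle\le 0 \text{ for all } y\in D.
\end{equation}
By convexity, it suffices to test points $y$ close to $p$. Hence, if two closed convex
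sets $D$ and $D'$ coincide in a neighbourhood of $p$, then
\begin{equation}\label{eq:local}
\pi_D(x)=p \quad\Longleftrightarrow\quad \pi_{D'}(x)=p.
\end{equation}
For an affine subspace $L$, let $L^\bot$ be the orthogonal complement of its direction
space. For $p\in L$, the relation $\pi_L(x)=p$ means that $x-p\in L^\bot$.

Let $P$ be a polyhedral set and $\cF_k(P)$ the set of its $k$-dimensional faces. Exactly
one face of $P$ contains $\pi_P(x)$ in its relative interior, and we write $\dim(x,P)$
for its dimension. The \emph{normal cone} of $P$ at a face $F$ is
$$
N_F(P)=\{u\in\R^d:\langle u,y-p\rangle\le 0\text{ for all }y\in P\},
\qquad p\in\relint F.
$$
It does not depend on $p$ and is a polyhedral cone in $(\aff F)^\bot$. In particular,
the Minkowski sum $F+N_F(P)$ is closed.

An \emph{arrangement} $\cA$ is a finite set of affine hyperplanes in $\R^d$. Choose for
each $H\in\cA$ one of the two closed half-spaces bounded by $H$. If their intersection
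has non-empty interior, it is called a \emph{chamber}. The set of chambers is $\cR(\cA)$.
A \emph{flat} is a non-empty set of the form $\bigcap\cB:=\bigcap_{H\in\cB}H$ with
$\cB\subset\cA$, where $\bigcap\varnothing=\R^d$. We write $\cL(\cA)$ for the set of
flats and $\cL_k(\cA)$ for the set of those of dimension $k$.

Let $\flt(p)$ be the intersection of all hyperplanes of $\cA$ through $p$. If $p$ lies
in a chamber $P$, these hyperplanes correspond to the defining inequalities of $P$ that
are tight at $p$. So $P\cap\flt(p)$ is a face of $P$, and it contains a neighbourhood of
$p$ in $\flt(p)$. Consequently, for every face $F$ of $P$ and every $p\in F$,
\begin{equation}\label{eq:face}
p\in\relint F \quad\Longleftrightarrow\quad \aff F=\flt(p).
\end{equation}
In particular, $\aff F$ is always a flat.

As in~\cite{Kab}, the \emph{characteristic polynomial} and the numbers $a_0,\ldots,a_d$
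are defined by
$$
\chi_\cA(t)
=\sum_{\cB\subset\cA:\ \bigcap\cB\neq\varnothing}(-1)^{\#\cB}\,t^{\dim\bigcap\cB}
=\sum_{k=0}^d(-1)^{d-k}a_kt^k.
$$
Grouping the sets $\cB$ by their intersection gives
\begin{equation}\label{eq:weights}
a_k=\sum_{L\in\cL_k(\cA)}a(L),
\qquad\text{where}\quad
a(L):=(-1)^{d-\dim L}\sum_{\cB\subset\cA:\ \bigcap\cB=L}(-1)^{\#\cB}.
\end{equation}
Note that $a(L)$ depends only on the hyperplanes containing $L$. The one theorem on
arrangements that we need is Zaslavsky's formula~\cite{Zas}, \cite[Theorem~2.5]{Sta}:
\begin{equation}\label{eq:zaslavsky}
\#\cR(\cA)=(-1)^d\chi_\cA(-1)=\sum_{L\in\cL(\cA)}a(L).
\end{equation}
Its proof takes a few lines and is recalled in Remark~\ref{rem:zaslavsky}.

\subsection{Main result}\label{subsec:result}
If $K\subset M$ are flats whose dimensions differ by one, then
$K+M^\bot=\{x:\pi_M(x)\in K\}$ is an affine hyperplane. Put
$$
W_j=\bigcup_{\substack{K\in\cL_{j-1}(\cA),\ M\in\cL_j(\cA):\\ K\subset M}}(K+M^\bot),
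\qquad
W=W_1\cup\ldots\cup W_d,
$$
and $W_0=W_{d+1}=\varnothing$. The first statement to be proved
is~\cite[Theorem~1.1]{Kab}.

\begin{theorem}\label{theo:generic}
Let $\cA$ be an arrangement in $\R^d$ and $k\in\{0,\ldots,d\}$. For every $x$ outside
the finite union of hyperplanes $W$,
$$
\#\{P\in\cR(\cA):\dim(x,P)=k\}=a_k.
$$
\end{theorem}

\begin{example}[Reflection arrangements]
A finite reflection group acts by isometries and permutes its chambers simply
transitively. Fix a chamber $C$. Since $\dim(gx,C)=\dim(x,g^{-1}C)$, for $x\notin W$
exactly $a_k$ group elements $g$ satisfy $\dim(gx,C)=k$. This is the conjecture of Drton
and Klivans in its original form.
\end{example}

The second statement contains~\cite[Theorem~1.4]{Kab} and the description of the
exceptional set obtained in the course of its proof.

\begin{theorem}\label{theo:main}
Let $\cA$ be an arrangement in $\R^d$ and $k\in\{0,\ldots,d\}$. Define
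$$
\varphi_k(x)=\sum_{P\in\cR(\cA)}\sum_{F\in\cF_k(P)}\ind_{F+N_F(P)}(x),
\qquad
E_k=\bigcup_{P\in\cR(\cA)}\bigcup_{F\in\cF_k(P)}\partial(F+N_F(P)).
$$
\begin{enumerate}
\item[(a)] For every $x\in\R^d$ we have $\varphi_k(x)\ge a_k$, with equality if and only
if $x\notin E_k$.
\item[(b)] The exceptional set is $E_k=W_k\cup W_{k+1}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems~\ref{theo:generic} and~\ref{theo:main}}

\step{1} We show that projecting $x$ onto all chambers produces the same list of points
as projecting it onto all flats, each flat $L$ being taken $a(L)$ times. There are no
exceptional points here.

\begin{proposition}\label{prop:key}
For every arrangement $\cA$ in $\R^d$ and all $x,p\in\R^d$,
\begin{equation}\label{eq:key}
\#\{P\in\cR(\cA):\pi_P(x)=p\}=\sum_{L\in\cL(\cA):\ \pi_L(x)=p}a(L).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and use induction on $\#\cA$. Let $Z=\bigcap\cA$, which may be empty. For
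$\cA=\varnothing$ the first case below does not occur, so no separate base case is
needed.

Suppose that $p\notin Z$. Take $H\in\cA$ missing $p$, and let $H^+$ be the closed
half-space bounded by $H$ that contains $p$. The map $Q\mapsto Q\cap H^+$ is a bijection
from the chambers of $\cA\setminus\{H\}$ containing $p$ to the chambers of $\cA$
containing $p$, and $Q$ coincides with $Q\cap H^+$ near $p$. By~\eqref{eq:local},
deleting $H$ does not change the left-hand side of~\eqref{eq:key}. It does not change
the right-hand side either, because $H$ belongs to no $\cB$ with $p\in\bigcap\cB$.
So~\eqref{eq:key} holds by the induction hypothesis.

Suppose that $p\in Z$ and $p\neq\pi_Z(x)$. Every chamber and every flat contains $Z$,
hence also the point $\pi_Z(x)$, which is closer to $x$ than $p$ is. So both sides
of~\eqref{eq:key} vanish.

At most one point is left, namely $p=\pi_Z(x)$. Summed over all $p\in\R^d$ (only
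finitely many terms are non-zero), the two sides of~\eqref{eq:key} give $\#\cR(\cA)$ and
$\sum_L a(L)$. These totals are equal by~\eqref{eq:zaslavsky}, so~\eqref{eq:key} holds
at the remaining point too.
\end{proof}

\step{2} We prove Theorem~\ref{theo:generic}. Let $x\notin W$. Then
\begin{equation}\label{eq:generic}
\flt(\pi_L(x))=L\qquad\text{for all }L\in\cL(\cA).
\end{equation}
Otherwise $\pi_L(x)$ would lie on some $H\in\cA$ not containing $L$, and we would have
$x\in(L\cap H)+L^\bot\subset W$. Now sum~\eqref{eq:key} over all $p$ with
$\dim\flt(p)=k$. By~\eqref{eq:face}, the left-hand side becomes the number of chambers
with $\dim(x,P)=k$. By~\eqref{eq:generic} and~\eqref{eq:weights}, the right-hand side
becomes $\sum_{L\in\cL_k(\cA)}a(L)=a_k$. \hfill$\Box$

\step{3} We prove Theorem~\ref{theo:main}(a). Let $F$ be a face of a chamber $P$ and
$L=\aff F$. For $x\notin W$,
\begin{equation}\label{eq:cell}
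x\in F+N_F(P)\quad\Longleftrightarrow\quad\pi_P(x)\in\relint F,
\end{equation}
and in this case $\pi_P(x)=\pi_L(x)$. Indeed, the implication from right to left follows
from~\eqref{eq:proj}. Conversely, let $x=p+u$ with $p\in F$ and
$u\in N_F(P)\subset L^\bot$. Then $p=\pi_L(x)$, so $p\in\relint F$ by~\eqref{eq:generic}
and~\eqref{eq:face}, and $\pi_P(x)=p$ by~\eqref{eq:proj}. In view of~\eqref{eq:cell},
Theorem~\ref{theo:generic} says that $\varphi_k=a_k$ on the dense set $\R^d\setminus W$.

Now let $x$ be arbitrary. Write $\varphi_k=\sum_i\ind_{S_i}$, where the $S_i$ are the
finitely many closed sets $F+N_F(P)$, one for each pair $(P,F)$. If $y\notin W$ is close
enough to $x$, then for every $i$
$$
\ind_{S_i}(x)\ge\ind_{S_i}(y),\qquad\text{with equality if }x\notin\partial S_i.
$$
Hence $\varphi_k(x)\ge\varphi_k(y)=a_k$, with equality if $x\notin E_k$. If
$x\in\partial S_i$ for some $i$, then $y$ can be chosen in the open set
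$\R^d\setminus S_i$, and the inequality is strict. \hfill$\Box$

\step{4} Theorems~1.1 and~1.4 of~\cite{Kab} are now proved. It remains to establish the
supplement, Theorem~\ref{theo:main}(b). For a flat $L$, let
$\cA_L=\{H\in\cA:H\supset L\}$.

We first check that $a(L)\ge1$ for every flat $L$. Take a point $q$ with $\flt(q)=L$, a
chamber $P$ containing $q$, and the face $F=P\cap L$. The cone $N_F(P)$ contains a
non-zero normal vector of every $H\in\cA_L$, so it spans $L^\bot$. Thus $F+N_F(P)$ is
$d$-dimensional and contains some $y\notin W$. By Step~3, $\pi_P(y)=\pi_L(y)$.
By~\eqref{eq:generic}, the projections of $y$ onto different flats are different.
So~\eqref{eq:key}, applied to $y$ and $p=\pi_L(y)$, gives $a(L)\ge1$.

Next, as in~\cite{Kab,BMS}, we group the terms of $\varphi_k(x)$ according to the flat
$L=\aff F$. Fix $x\in\R^d$ and $L\in\cL_k(\cA)$, and put $p=\pi_L(x)$. The faces $F$
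with $\aff F=L$ are the closed cells into which $L$ is cut by the flats $K\subset L$ of
dimension $k-1$. Let $c_L\ge1$ be the number of these cells that contain $p$. Given any
cell $F$, pick $q\in\relint F$. The chambers $P$ having $F$ as a face are those
containing $q$. Deleting the hyperplanes that miss $q$, as in Step~1, matches them
bijectively with the chambers $C$ of $\cA_L$. Since $P$ and $C$ coincide near $q$, we
have $N_F(P)=N_L(C)$. Hence $x\in F+N_F(P)$ if and only if $p\in F$ and $\pi_C(x)=p$.
Counting these chambers $C$ by Proposition~\ref{prop:key} for $\cA_L$, we obtain
\begin{equation}\label{eq:exact}
\varphi_k(x)=\sum_{L\in\cL_k(\cA)}c_L\,s_L,
\qquad\text{where}\quad
s_L=\sum_{\substack{M\in\cL(\cA):\ M\supset L,\\ \pi_M(x)=\pi_L(x)}}a(M)\ \ge\ a(L)\ \ge\ 1.
\end{equation}
By~\eqref{eq:weights}, $\varphi_k(x)>a_k$ if and only if $c_L>1$ or $s_L>a(L)$ for some
$L\in\cL_k(\cA)$.

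The inequality $c_L>1$ means that $\pi_L(x)$ lies in a flat $K\subset L$ of dimension
$k-1$. This happens for some $L$ exactly when $x\in W_k$. The inequality $s_L>a(L)$
means that $\pi_M(x)\in L$ for some flat $M\supsetneq L$. Intersecting $M$ with
hyperplanes of $\cA_L$, one at a time, does not change $\pi_M(x)$, so we may take
$\dim M=k+1$. This happens for some $L$ exactly when $x\in W_{k+1}$. Together with
part~(a), this gives $E_k=\{\varphi_k>a_k\}=W_k\cup W_{k+1}$. \hfill$\Box$

\begin{remark}[Zaslavsky's formula]\label{rem:zaslavsky}
For completeness, here is the standard proof of~\eqref{eq:zaslavsky}. For an affine
subspace $V$ and $\cB\subset\cA$, let $r(V,\cB)$ be $(-1)^{\dim V}$ times the number of
connected components of $V\setminus\bigcup_{H\in\cB}H$, and let $r(\varnothing,\cB)=0$.
These components are convex and open in $V$. For $H\in\cA\setminus\cB$,
$$
r(V,\cB\cup\{H\})=r(V,\cB)-r(V\cap H,\cB).
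$$
This is clear if $V\subset H$ or $V\cap H=\varnothing$. Otherwise
$\dim(V\cap H)=\dim V-1$, each component that meets $H$ is cut in two, and the traces of
these components on $H$ are the sets counted by $r(V\cap H,\cB)$. Removing the
hyperplanes one after another, we get
$$
(-1)^d\,\#\cR(\cA)=r(\R^d,\cA)
=\sum_{\cB\subset\cA}(-1)^{\#\cB}\,r\Big(\bigcap\cB,\varnothing\Big)=\chi_\cA(-1).
$$
\end{remark}

\begin{remark}[Related identities and arguments]
For a linear arrangement and $p=0$, Proposition~\ref{prop:key} reads
$\sum_{C}\ind_{C^\circ}=\sum_L a(L)\ind_{L^\bot}$, where $C^\circ$ is the dual cone of
the chamber $C$. This identity is derived by polarity in the proof
of~\cite[Theorem~3.8]{BMS}, and its generic case is~\cite[Proposition~2.1]{Kab}.
Formula~\eqref{eq:exact} is a form of~\cite[Theorem~3.8]{BMS}, from which those authors
also deduce that the inequality is strict on the exceptional set. What is new here is
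therefore the proof. Two of its ingredients have precedents. Passing to the hyperplanes
that contain a face is a step in~\cite{KS,Kab,BMS}, where the resulting local count is
then found by a separate argument. Recovering multiplicities attached to flats from the
chamber counts of subarrangements is the way Brown~\cite{Bro} determines the eigenvalue
multiplicities of random walks on chambers.
\end{remark}

\end{document}
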